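# On the MCMC threshold for planted clique: overparametrization brings the Metropolis chain down to $\sqrt n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A natural way to search for a $k$-clique planted in $G(n,1/2)$ is to run the Metropolis chain on vertex sets of a fixed size $m$, rewarding induced edges. Gamarnik and Zadik predicted that for $m=k$ this method fails until $k\approx n^{2/3}$. They asked whether a larger $m$ allows it to work down to $k\approx\sqrt n$.

We prove that it does, from a uniformly random start and at every low temperature, including zero. If $m$ exceeds $n^2/k^2$ by a polylogarithmic factor, the chain collects almost all of the clique in near-linear time. If the factor is a suitable $n^{o(1)}$, it collects the whole clique. For $m$ linear in $n$, it collects all but an $\varepsilon$ fraction once $k\ge K\sqrt n$ for a large constant $K$. We also show that the curve $m=n^2/k^2$ is the threshold on this time scale, up to logarithmic factors.

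In outline, the proof resembles the ascending-path approach of Chen, Sheehan and Zadik. Below $n^{2/3}$, the estimate that provides the ascending moves is false for worst-case states. We establish it along the trajectory by showing that few of the chain's decisions are near ties.

## 1. Introduction

Many statistical problems have a regime in which the signal is identifiable but no efficient algorithm is known to find it. Since unconditional lower bounds are out of reach, much work aims to determine the exact power of restricted families of algorithms. Markov chain Monte Carlo (MCMC) is among the most widely used of these families, and its thresholds are known in few cases.

A classical test case is the planted clique problem. One observes a sample of $G(n,1/2)$ in which a random set $P$ of $k$ vertices has been made into a clique, and the goal is to find $P$. Degree counting succeeds when $k\ge C\sqrt{n\log n}$ [Kuč95], and spectral methods succeed when $k=\Omega(\sqrt n)$ [AKS98]. No polynomial-time algorithm is known for $k=o(\sqrt n)$. The Metropolis process on cliques, introduced by Jerrum [Jer92], does much worse: it fails for $k=n^\alpha$ with any $\alpha<1$ [CMZ23].

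Gamarnik and Zadik [GZ24] proposed a different family of chains. The states are the vertex sets $S$ of size $m$, a move swaps one vertex, and the stationary measure is
$$\pi_\beta(S)\propto \exp(\beta\, e(S)),$$
where $e(S)$ is the number of edges inside $S$. For $k\gg\sqrt n$, their first moment calculation predicts a bottleneck when $m\ll n^2/k^2$ and none when $m\gg n^2/k^2$. In particular, the natural choice $m=k$ should fail up to $k\approx n^{2/3}$. They left the following question open.

> Can the *overparametrized* chain, with $m>k$, find planted cliques down to $k\approx\sqrt n$?

A general route to such positive results was given by Chen, Sheehan and Zadik [CSZ24]. They showed that the low-temperature Metropolis chain reaches the planted solution if short ascending paths lead to it from every state. The paths are needed only on a set of states that the randomly initialized chain does not leave. In sparse PCA they construct the paths by a union bound over states. For planted clique, that union bound stops at $k\approx n^{2/3}$ whatever $m$ is (see Section 3.1). This leads to a second question.

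> How can ascending moves be certified at the states the chain visits, when a bound over all states is unavailable?

### 1.1 Contributions

**1.1.1 Positive results.** We answer the first question affirmatively, for the ordinary Metropolis chain with a uniformly random start. Above the curve $m=n^2/k^2$, and for a near-linear number of steps, the chain accepts every swap that raises its overlap with $P$ and rejects every swap that lowers it (Theorem 2.1). It therefore collects the clique like a coupon collector (Corollary 2.2). For $m$ linear in $n$ we remove all logarithmic factors (Theorem 2.3).

**1.1.2 A negative result.** Below the same curve, and on the same time scale, the overlap stays within a polylogarithmic factor of that of a random set (Theorem 2.4).

**1.1.3 Ascending moves along the trajectory.** Our answer to the second question has two parts. First, the chain can become correlated with the edges at a vertex $v$ only through decisions about $v$ itself and through other decisions that are nearly tied (Lemma 4.1). Second, near ties are rare (Proposition 4.2). The second part is the main difficulty, because at zero temperature there is no thermal noise to break ties and the same vertices are compared many times. We prove it through a growth inequality for the number of edges that are pivotal for the trajectory.

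### 1.2 Asymptotic notation

All limits are as $n\to\infty$, and $n$ is always assumed large. "With high probability" (w.h.p.) means with probability $1-o(1)$ over both the graph and the chain. Logarithms are natural. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

## 2. Main Results

### 2.1 The model

Throughout, we assume
$$k\ge\sqrt n,\qquad 2k\le m\le n/2 .$$
We condition on the clique $P\subset[n]$. A pair of distinct vertices is *free* if it is not contained in $P$. The edge indicators $X_e$ of the free pairs are independent fair bits. We write $d(v,S)$ for the number of neighbors of $v$ in $S$.

The chain starts from a uniformly random $m$-set $S_0$ and has inverse temperature $\beta\in(0,\infty]$.

*One step of the Metropolis chain*

1. Draw $u_t$ uniformly from $[n]$ and $w_t$ uniformly from $S_{t-1}$. If $u_t\in S_{t-1}$, do nothing.
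2. Otherwise let $\Delta_t=d(u_t,S_{t-1}\setminus\{w_t\})-d(w_t,S_{t-1}\setminus\{w_t\})$. Replace $w_t$ by $u_t$ with probability $\min\{1,e^{\beta\Delta_t}\}$.

When $\beta=\infty$, the swap is accepted exactly when $\Delta_t\ge0$. The *overlap* is $\ell_t=|S_t\cap P|$.

A proposed swap is a *gain* if $u_t\in P$ and $w_t\notin P$. It is a *loss* if $u_t\notin P$ and $w_t\in P$. A *misstep* is a rejected gain or an accepted loss.

### 2.2 The positive results

**Theorem 2.1 (General size: positive result).** *There is a constant $C$ such that the following holds. Let $\log\log n\le j\le 3\log n$, and suppose that*
$$\frac{k\sqrt m}{n}\ge \exp\Big(C\sqrt{j\log\log n}\Big),\qquad \frac{Cn\log n}{km}\le\beta\le\infty .$$
*Then w.h.p. none of the first $\lfloor jn\rfloor$ steps is a misstep.*

**Corollary 2.2.** *There is a constant $C$ such that the following holds for every $\beta\ge Cn\log n/(km)$.*

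1. *(Almost all of the clique.) If $m\ge (n^2/k^2)\log^Cn$ and $T=\lfloor n\log\log n\rfloor$, then w.h.p. $\ell_T=(1-o(1))k$.*
2. *(The whole clique.) If $m\ge (n^2/k^2)\exp(C\sqrt{\log n\log\log n})$ and $T=\lfloor 3n\log n\rfloor$, then w.h.p. $P\subset S_T$. Moreover, $P$ consists of the $k$ vertices of largest degree in the subgraph induced by $S_T$.*

**Theorem 2.3 (Linear size: positive result).** *For all $\alpha,\varepsilon\in(0,1/2]$ there is $K$ such that the following holds. If $m\ge\alpha n$, $k\ge K\sqrt n$ and $K/k\le\beta\le\infty$, then*
$$\mathbb E\,\ell_T\ge(1-\varepsilon)k\qquad\text{for } T=\lceil 2n\log(2/\varepsilon)\rceil .$$

These results are proved in Section 5.

**Remark (Temperature).** In all three statements, the lower bound on $\beta$ tends to zero polynomially fast. Every constant temperature is therefore covered, as is the randomized greedy algorithm $\beta=\infty$.

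**Remark (Running time).** The time in Corollary 2.2(2) is optimal up to a constant factor, since it takes $\Omega(n\log k)$ steps to propose every missing clique vertex.

### 2.3 The negative result

**Theorem 2.4 (Negative result).** *Suppose that $m\le (n^2/k^2)\log^{-12}n$ and $\log^5n/\sqrt m\le\beta\le\infty$. Then w.h.p.*
$$\max_{t\le 3n\log n}\ell_t\le\frac{km}{n}\log^4n=o(k).$$

Theorem 2.4 is proved in Section 6.

**Remark (Scope).** All our results concern the first $O(n\log n)$ steps. We do not bound the mixing time. Nor do we prove the superpolynomial lower bound that [GZ24] predicts below the curve.

## 3. Further Comparison with Previous Work

### 3.1 Comparison with [CSZ24]

For sparse matrix PCA in dimension $n$, with entrywise signal of constant order and $m=k$, the positive result of [CSZ24] requires $k\gtrsim n^{2/3}$ up to logarithms. Their argument and ours have a similar two-part shape. One identifies states at which swaps toward the planted set are ascending with a margin, and one shows that the chain stays among those states.

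In their work the good states are specified by their overlap alone. That is not enough here. Let $m\le n/4$, and fill $S\setminus P$ with the vertices that have the fewest neighbors in $P$. W.h.p. each of them lacks $\Omega(\sqrt k)$ such neighbors. The average clique vertex then lacks $\Omega(m/\sqrt k)$ neighbors in $S$. When $k=o(n^{2/3})$, this deficit outweighs the signal $km/n$ at typical overlap. Our task is to show that the chain avoids such states.

### 3.2 Comparison with [GZ24]

Gamarnik and Zadik prove their predicted overlap gap property for $k\le n^{0.0917}$; see also [EG22]. They show that their conjecture implies slow hitting times from a suitable initialization below the curve $m=n^2/k^2$. They give no positive result for the dynamics. Corollary 2.2 covers the region they predict to be algorithmically easy and informative, for $2k\le m\le n/2$ and up to the stated factors.

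### 3.3 Comparison with [GJX25]

The closest positive result is due to Gheissari, Jagannath and Xu, who were motivated by the same question. They recover $P$ exactly for $k\ge C\sqrt n$, which is a stronger conclusion than that of Theorem 2.3. Their method is different, however. It works on all vertex sets with a penalty for missing edges, and it starts from the full vertex set. It uses steepest descent, or a chain with $\beta\ge C\log n$ that weighs all neighboring states at each step. As they explain, this is not the Metropolis or Glauber rule. Our results treat the fixed-size family of [GZ24], with uniform proposals and a uniform start.

### 3.4 Related techniques

Other ways to analyze chains without mixing include locally stationary distributions [LMR+24] and annealing combined with ergodic averaging [DS26]. Random acceptance thresholds are used in [LSTZ25] to break the dependence between the steps of local search. The easy small-$\beta$ case of our tie bound is in the same spirit.

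We also use three classical tools: the cavity, or leave-one-out, method [MPV87]; decision trees and pivotal coordinates [OD14]; and random maximal chains in the Boolean cube [Lub66].

## 4. Controlling the Noise Along the Trajectory

### 4.1 Proof strategy

We store $S_t$ as an ordered list, in which an entering vertex takes the position of the vertex it replaces. The randomness $\omega$ of the chain consists of $S_0$ and independent triples $(u_t,i_t,\theta_t)$. Here $i_t$ is a uniform position, whose occupant is $w_t$. The threshold is $\theta_t=\lceil\beta^{-1}\log V_t\rceil$ with $V_t$ uniform on $(0,1)$, so $\theta_t=0$ when $\beta=\infty$.

Step $t$ is *active* if $u_t\notin S_{t-1}$, and then it *involves* $u_t$ and $w_t$. An active step is accepted exactly when $\Delta_t\ge\theta_t$. We have $\theta_t\le0$ and, for $x\ge0$,
$$\mathbb P(\theta_t=-x)\le\beta,\qquad \mathbb P(\theta_t\le -x)\le e^{-\beta x}. \tag{4.1}$$

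Let $U_t=S_0\cup\dots\cup S_t$ be the set of visited vertices. For a set $D$ disjoint from $S_0$, the *$D$-rejecting chain* uses the same $\omega$ but rejects every proposal with $u_t\in D$. It does not depend on the pairs that touch $D$. It agrees with the true chain until a vertex of $D$ first enters.

The *noise* of a vertex $v$ at a state $S$ is
$$N_v(S)=\sum_{z\in S:\ vz\text{ free}}\big(X_{vz}-\tfrac12\big).$$
For a swap of $w$ for $u$ at a state of overlap $\ell$, counting neighbors gives
$$\begin{aligned}
\Delta&\ge \ \ \ell/2-|N_u|-|N_w|-1&&\text{for a gain},\\
\Delta&\le-\ell/2+|N_u|+|N_w|+1&&\text{for a loss}.
\end{aligned} \tag{4.2}$$
Also, given the graph and the past, step $t$ proposes a gain with probability
$$\frac{(k-\ell_{t-1})(m-\ell_{t-1})}{nm}\ge\frac{k-\ell_{t-1}}{2n}. \tag{4.3}$$

Call a state *regular* if $|N_v|\le\ell/10$ for all $v$. By (4.2), at a regular state with large $\ell$ every gain is ascending and every loss is descending, with margin $\ell/4$.

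An active step is a *tie* if $\Delta_t-\theta_t\in\{-2,-1,0,1\}$. Let $\tau_t$ be the number of vertices involved in a tie up to time $t$. We will show that the noise is at most about $\tau_t+\sqrt m$, and that $\tau_t$ is at most about $t/\sqrt m$. Meanwhile the overlap grows like $k(m+t)/n$. The chain therefore stays regular when $k\sqrt m\gg n$.

### 4.2 Bounding the noise by the number of ties

The *history* of $v$ at time $t$ is the binary string that lists, in order, whether the steps involving $v$ were accepted. If it has length $h$ and contains $f$ acceptances, set
$$c_v(t)=(f+3)\log(h+2).$$

**Lemma 4.1.** *For every vertex $v$, time $t$ and $y\ge0$,*
$$\mathbb P\Big(|N_v(S_t)|>\tau_t+\sqrt{m\,(c_v(t)+y)}\Big)\le2e^{-y}.$$

*Proof.* Fix $\omega$ and all pairs not containing $v$. For a binary string $\eta$, consider the chain in which the steps involving $v$ are decided by the successive bits of $\eta$, and are rejected once these run out.

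We simulate this chain while reading few of the pairs at $v$. A step that does not involve $v$ depends on these pairs only if $v$ is in the current state, and then only through $X_{u_sv}-X_{w_sv}\in\{-1,0,1\}$. Let $\Delta_s^0$ be $\Delta_s$ with this term removed. If $\Delta_s^0-\theta_s\notin\{-1,0\}$, the decision is already determined. Otherwise we read the two pairs, and in this case the step is a tie.

At time $t$ the simulation has determined the state. Given everything it has read, the unread free pairs at $v$ are still independent fair bits. Let $c(\eta)$ be defined from $\eta$ as $c_v(t)$ is from the history. By Hoeffding's inequality, the contribution of the unread pairs to the noise exceeds $\sqrt{m(c(\eta)+y)}$ in absolute value with probability at most $2e^{-c(\eta)-y}$. We can take a union bound over $\eta$, because
$$\sum_\eta e^{-c(\eta)}=\sum_{h\ge0}(h+2)^{-3}\Big(1+\frac1{h+2}\Big)^h<1 .$$

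When $\eta$ is the true history of $v$, the simulated chain is the true chain. Each pair $vz$ that was read then has $z$ involved in a tie, so these pairs contribute at most $\tau_t$. ∎

### 4.3 Counting ties

For an integer $M>m$, the chain *frozen at $M$* runs as usual until $|U_t|=M$. All its later steps are declared inactive. Taking $M=n+1$ gives the original chain. The $D$-rejecting chains are frozen by the same rule.

A state $S$ is *$(a,b)$-spread* if, for every $\lambda\ge1$ and every set $J$ of $\lambda$ consecutive integers,
$$|\{y\in[n]: d(y,S)\in J\}|\le a\lambda+bm .$$

**Proposition 4.2.** *Consider the chain frozen at $M$, at any $\beta\in(0,\infty]$. Suppose that each of $S_0,\dots,S_{T-1}$ is $(a,b)$-spread with probability at least $1-e^{-m}$. Then for $t\le T$,*
$$\mathbb E\,\tau_t\le Ct\left(\frac1{\sqrt m}+\frac Mm\Big(\frac an+\frac b{\sqrt n}\Big)\right)e^{Cbt/n}.$$

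*Proof.* The *record* $r_t$ of an active step is $\Delta_t-\theta_t$, truncated to the interval $[-3,2]$. An inactive step has a blank record. Given $\omega$, the records determine the trajectory.

A free pair is *$t$-pivotal* if flipping it, with $\omega$ fixed, changes $(r_1,\dots,r_t)$. Let $\Pi_t$ be the number of such pairs, and let $\Pi_t^x$ be the number that contain the vertex $x$.

Suppose that step $s\le t$ is a tie involving $x$, and let $z\in S_{s-1}\setminus(P\cup\{w_s\})$. Flipping $xz$ either changes an earlier record or changes $\Delta_s$ by one. In the second case it changes $r_s$. There are at least $m/3$ choices of $z$, and each pair is counted at most twice, so
$$\Pi_t\ge m\tau_t/6. \tag{4.4}$$

We now bound the expected number of *new* pairs at time $t$, meaning those that are $t$-pivotal but not $(t-1)$-pivotal. Write $S=S_{t-1}$ and $U=U_{t-1}$. Flipping a new pair leaves both sets unchanged. A new pair joins $u_t$ or $w_t$ to $S\setminus\{w_t\}$, and it can exist only if $|\Delta_t-\theta_t|\le3$.

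**Case 1: $u_t\notin U$.** On this event $S$ is the state of the $\{u_t\}$-rejecting chain. Fix $\omega$ and the pairs not containing $u_t$, which determines that state. Evaluated there, $\Delta_t$ is a constant plus a sum of at least $m/3$ fair bits. It is therefore within $3$ of $\theta_t$ with probability $O(m^{-1/2})$. There are at most $2m$ new pairs, so this case contributes $O(\sqrt m)$.

**Case 2: $u_t\in U$.** Now both vertices involved in the step lie in $U$. Fix a vertex $x$. Let $Y_x$ be the number of new pairs at $x$ if $x\in U$ and step $t$ involves $x$, and let $Y_x=0$ otherwise. It suffices to bound $\sum_x\mathbb EY_x$.

*A path of graphs.* Let $\nu\ge3n/4$ be the number of free pairs at $x$, and list them in a uniformly random order $e_1,\dots,e_\nu$. Let $G_i$ be the graph in which exactly $e_1,\dots,e_i$ are present among these pairs, and all other pairs are as in $G$. We call the passage from $G_i$ to $G_{i+1}$ *link $i$*. Put $p_i=\mathbb P(\mathrm{Bin}(\nu-1,1/2)=i)$. Since $\nu p_i=2(\nu-i)\binom\nu i2^{-\nu}$, every function $\phi$ satisfies
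$$\nu\sum_{i=0}^{\nu-1}p_i\,\mathbb E\,\phi(G_i,e_{i+1})=2\,\mathbb E\sum_{\substack{e\ni x\text{ free}\\ X_e=0}}\phi(G,e). \tag{4.5}$$
If $\phi(G,e)$ is unchanged by flipping $e$, the right side equals the expected sum over all free pairs at $x$. This applies to the indicators that define $Y_x$ and $\Pi^x_{t-1}$.

Fix the path of graphs and the part of $\omega$ before time $t$. We use three kinds of links.

- Link $i$ is *old* if $(r_1,\dots,r_{t-1})$ differs between $G_i$ and $G_{i+1}$.
- It is *useful* if, in $G_i$, we have $x\in U$ and $e_{i+1}$ joins $x$ to $S$.
- It is *counted* if, in $G_i$, the pair $e_{i+1}$ contributes to $Y_x$ and $S$ is $(a,b)$-spread.

Only the last property depends on $(u_t,i_t,\theta_t)$. A counted link is useful and is not old.

*An interval of links.* Let $I$ be an interval of links. Removing the old links splits $I$ into *runs*, and $S$ and $U$ are constant along each run. Consider a run that has $\lambda\ge1$ useful links and contains a graph in which $S$ is spread. Other runs have no counted links. Along this run, $d(x,S)$ takes $\lambda+1$ consecutive values.

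Suppose that step $t$ involves $x$ and another vertex $y$. Then $\Delta_t$ is monotone along the run, so $r_t$ changes at no more than five links. If it changes at all, then $|\Delta_t-\theta_t|\le3$ somewhere on the run. This forces $d(y,S)$, evaluated in the spread graph, into a set of at most $\lambda+8\le9\lambda$ consecutive integers. That set depends only on the run and on $\theta_t$, so at most $9a\lambda+bm$ vertices $y$ qualify. Each is paired with $x$ with probability at most $1/(nm)$, independently of $\theta_t$.

If $I$ contains an old link, the number of runs is at most twice the number of old links. Otherwise there is one run, and it matters only if $x\in U$ throughout $I$. The expected number of counted links in $I$ is therefore at most
$$\frac C{nm}\left(a\,\#\{\text{useful links in }I\}+bm\,\#\{\text{old links in }I\}+\frac{bm}{|I|}\sum_{i\in I}\mathbf 1\{x\in U\text{ in }G_i\}\right). \tag{4.6}$$

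*Restoring the weights.* Let $p^*=\max_ip_i$, attained at $i_0$. For $0<s<p^*$, the set $I_s=\{i:p_i>s\}$ is an interval, and $p_i=\int_0^{p^*}\mathbf 1\{i\in I_s\}\,ds$. The ratios of consecutive binomial coefficients give $p_i\ge p^*(1-C(i-i_0)^2/n)$. Hence $|I_s|\ge c\sqrt{n(1-s/p^*)}$, and so
$$\int_0^{p_i}\frac{ds}{|I_s|}\le\frac{Cp_i}{\sqrt n}.$$

Apply (4.6) to $I_s$, integrate over $s$, multiply by $\nu$ and take expectations. By (4.5), the three resulting sums satisfy
$$\nu\sum_ip_i\,\mathbb P(i\text{ useful})\le2m\,\mathbb P(x\in U),\qquad \nu\sum_ip_i\,\mathbb P(i\text{ old})=\mathbb E\,\Pi_{t-1}^x,$$
$$\sum_ip_i\,\mathbb P(x\in U\text{ in }G_i)\le2\,\mathbb P(x\in U).$$
The graphs in which $S$ is not spread contribute at most $2ne^{-m}$ to $\mathbb EY_x$, again by (4.5). We conclude that
$$\mathbb EY_x\le C\Big(\frac an+\frac b{\sqrt n}\Big)\mathbb P(x\in U)+\frac{Cb}n\,\mathbb E\,\Pi_{t-1}^x+2ne^{-m}.$$

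Now sum over $x$, use $|U|\le M$, and add Case 1:
$$\mathbb E\,\Pi_t\le\Big(1+\frac{Cb}n\Big)\mathbb E\,\Pi_{t-1}+C\sqrt m+CM\Big(\frac an+\frac b{\sqrt n}\Big).$$
Iterating from $\Pi_0=0$ and applying (4.4) proves the proposition. ∎

## 5. Proofs of the Positive Results

### 5.1 Proof of Theorem 2.3

In this proof, constants may depend on $\alpha$ and $\varepsilon$ but not on $K$.

Every state is $(0,1/\alpha)$-spread. Proposition 4.2 with $M=n+1$ thus gives $\mathbb E\tau_T\le C\sqrt n$. The length $h$ of the history of a vertex has expectation at most $T/n+T/m\le C$, and $\sqrt{c_v(t)}\le h+3$. Integrating the tail bound of Lemma 4.1 yields
$$\mathbb E|N_v(S_t)|\le C\sqrt n\qquad\text{for all } v \text{ and all } t\le T. \tag{5.1}$$

Let $\zeta$ be the first time that $\ell_t<\alpha k/4$. By (4.2), a misstep at a time $t\le\zeta$ requires
$$|N_{u_t}(S_{t-1})|+|N_{w_t}(S_{t-1})|\ge\alpha k/20\qquad\text{or}\qquad\theta_t\le-\alpha k/20 .$$
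At most $2kn$ ordered pairs $(u,w)$ have exactly one member in $P$. Each is proposed with conditional probability at most $1/(nm)$. By (5.1), Markov's inequality and (4.1),
$$\mathbb P(t\le\zeta\text{ and step }t\text{ is a misstep})\le\frac{2k}m\Big(\frac{C\sqrt n}k+e^{-\alpha K/20}\Big)\le\frac{Ck}{Kn}.$$

The expected number of missteps up to time $\min\{T,\zeta\}$ is therefore at most $Ck/K$. W.h.p. $\ell_0\ge\alpha k/2$, and then $\zeta\le T$ requires at least $\alpha k/4$ missteps. Hence $\mathbb P(\zeta\le T)\le C/K+o(1)$.

Let $y_t=\mathbb E[(k-\ell_t)\mathbf 1\{\zeta>t\}]$. By (4.3),
$$y_t\le\Big(1-\frac1{2n}\Big)y_{t-1}+\frac{Ck}{Kn}.$$
It follows that $\mathbb E(k-\ell_T)\le k\,(e^{-T/2n}+C/K+o(1))$. Since $e^{-T/2n}\le\varepsilon/2$, this is at most $\varepsilon k$ for large $K$. ∎

### 5.2 Two auxiliary lemmas

For $m\ll n$ we need a nontrivial spread estimate, together with a bound on the number of visited vertices. A union bound over all $m$-sets would cost $\exp(m\log(en/m))$, which is too much. The first lemma lowers this cost by using the vertices that were visited last.

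**Lemma 5.1.** *Let $M=\lceil m\log^4n\rceil$ and $e\le B\le n$. With probability at least $1-e^{-m}$, every state of the chain frozen at $M$ is $(a,b)$-spread, where*
$$a=Bn\sqrt{\frac{\log n}m},\qquad b=\frac{C\log\log n}{\log B}.$$

*Proof.* Fix $\omega$ and put $s=\lceil m/\log n\rceil$. For each $s$-set $D\subset[n]\setminus P$, define a set $U^D$ as follows. If $D$ meets $S_0$, let $U^D=S_0$. Otherwise let $U^D$ be the set of vertices ever visited by the frozen $D$-rejecting chain. In both cases $|U^D|\le M$, and $U^D$ does not depend on the pairs that touch $D$.

Order the visited vertices by their first entry, with $S_0$ coming first in list order. Given a state $S_t$, let $D$ consist of the last $s$ vertices of $S_t\setminus P$. All other vertices of $S_t\setminus P$ precede the whole of $D$, so they lie in $U^D$. Thus every state has the form
$$S'\cup D,\qquad S'\subset(U^D\cup P)\setminus D,\quad |S'|=m-s .$$

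Fix $D$ and condition on the pairs that do not touch it. Fix such a set $S'$ and a set $J\subset\{0,\dots,m\}$ of $\lambda$ consecutive integers. The degrees $d(y,D)$ for $y\notin D$ are independent $\mathrm{Bin}(s,1/2)$ variables, whose atoms are at most $s^{-1/2}$. So the number $Y$ of vertices $y\notin D$ with $d(y,S'\cup D)\in J$ is a sum of independent indicators, with mean at most $\mu=n\lambda/\sqrt s$. Since $\mathbb EB^Y\le e^{B\mu}$ and $B\ge e$,
$$\mathbb P(Y\ge B\mu+z)\le B^{-z}\qquad(z\ge0).$$

There are at most $n^s(2eM/m)^m(m+1)^2\le\exp(Cm\log\log n)$ triples $(D,S',J)$. Take $z=C'm\log\log n/\log B$ with $C'$ large, and apply a union bound. The vertices of $D$ add at most $s\le2m/\log B$ to the count. ∎

For the second lemma, set
$$q=30\log n,\qquad g=\sqrt m/\log^2n .$$
Call $\omega$ *typical* if, during the first $3n\log n$ steps, no vertex is drawn as $u_t$ more than $q$ times and every $\theta_t$ is at least $-5\log n/\beta$. By a Chernoff bound and (4.1), $\omega$ is typical with probability at least $1-n^{-3}$.

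Let $Z\sim\mathrm{Bin}(m-1,1/2)$. For every real $y$,
$$\mathbb P(y\le Z<y+g)\le C(\log n)^{-3/2}\,\mathbb P(Z\ge y)+n^{-10}. \tag{5.2}$$
To see this, note that the values above $m/2+3\sqrt{m\log n}$ have total mass at most $n^{-10}$. Starting from any smaller value $z$, the mass function drops by at most a constant factor over the next $\sqrt{m/\log n}$ integers. Hence $\mathbb P(Z=z)\le C\sqrt{\log n/m}\;\mathbb P(Z\ge z)$, and summing over $z$ gives (5.2).

Finally, let $\rho_t$ be the value of the tail function $y\mapsto\mathbb P(Z\ge y)$ at $y=\theta_t+d(w_t,S_{t-1})$. This is the chance that a non-clique vertex with fresh edges would be accepted at step $t$.

**Lemma 5.2.** *Let $\beta\ge\log^5n/\sqrt m$. Let $\sigma\le3n\log n$ be a random time such that, given $\omega$, the event $\{\sigma=t\}$ is determined by $S_0,\dots,S_t$. Let $\mathcal A$ be a random set of accepted steps $t\le\sigma$ that contains all those with $u_t\notin P$. Then*
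$$\mathbb E\sum_{t\le\sigma}\rho_t\mathbf 1\{u_t\notin P\cup U_{t-1}\}\le q\,\mathbb E|U_\sigma|+1 \tag{5.3}$$
*and*
$$\mathbb E|U_\sigma|\le5m+\frac4g\,\mathbb E\sum_{t\in\mathcal A}\Delta_t . \tag{5.4}$$

*Proof.* Atypical $\omega$ contribute $o(1)$ to each expectation, so fix a typical $\omega$.

Fix $u\notin P\cup S_0$ and condition on the pairs not containing $u$. This determines the $\{u\}$-rejecting chain, which we stop by the rule that defines $\sigma$. It proposes $u$ at no more than $q$ steps. For each such step $t$, let $E_t$ be the event that $\Delta_t\ge\theta_t$, evaluated in the state of the rejecting chain. Then $\mathbb P(E_t)$ is the value of $\rho_t$ in that chain.

We have $u\in U_\sigma$ exactly when some $E_t$ occurs. Consequently
$$\sum_t\mathbb P(E_t)\le q\,\mathbb P(u\in U_\sigma).$$
The two chains agree as long as $u$ has not entered, so summing over $u$ proves (5.3).

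Say that $u$ enters *strongly* if $\Delta_t\ge\theta_t+g$ at its first entry. By (5.2), the probability that $u$ enters by time $\sigma$, but not strongly, is at most
$$\sum_t\big(C(\log n)^{-3/2}\,\mathbb P(E_t)+n^{-10}\big)\le\tfrac12\mathbb P(u\in U_\sigma)+qn^{-10}.$$
At least $|U_\sigma|-2m$ visited vertices lie outside $P\cup S_0$. The number $F$ of them that enter strongly therefore satisfies $\mathbb EF\ge\frac12\mathbb E|U_\sigma|-m-1$.

Every accepted step has $\Delta_t\ge\theta_t\ge-5\log n/\beta$, and $|\mathcal A|\le q|U_\sigma|$. The assumption on $\beta$ gives $5q\log n/\beta\le g/4$. Hence
$$\sum_{t\in\mathcal A}\Delta_t\ge gF-\frac g4|U_\sigma| .$$
Taking expectations proves (5.4). ∎

### 5.3 Proof of Theorem 2.1

Let $T=\lfloor jn\rfloor$ and $B=\exp(\sqrt{j\log\log n})$, so that $\log n\le B\le n$. The hypothesis says that $k\sqrt m/n$ is at least a large constant power of $B$.

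Call $\beta$ *small* if $\beta<\log^5n/\sqrt m$, and *large* otherwise. Put $M=n+1$ for small $\beta$ and $M=\lceil m\log^4n\rceil$ for large $\beta$. Let $\sigma$ be the first time $t$ at which step $t$ is a misstep, or $|U_t|=M$, or $t=T$. The chain agrees with its frozen version up to time $\sigma$.

**Step 1: the overlap.** W.h.p. $\ell_0\ge km/(2n)$. While the overlap is at most $k/2$, each step proposes a gain with conditional probability at least $k/(4n)$, by (4.3). Apply a Chernoff bound at each time $t\ge m$, noting that $km/n\ge n^{1/4}$. W.h.p., every $t\le T$ with no misstep up to time $t$ then satisfies
$$\ell_t\ge\min\Big\{\frac k2,\frac{k(m+t)}{16n}\Big\}\ge\frac{k(m+t)}{16jn}. \tag{5.5}$$

**Step 2: the ties.** For small $\beta$, (4.1) shows that each step is a tie with probability at most $4\beta$, so $\mathbb E\tau_t\le8\beta t$. For large $\beta$, apply Proposition 4.2 with the parameters from Lemma 5.1. Here $bt/n\le Cj\log\log n/\log B=C\log B$. In both cases the frozen chain satisfies
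$$\mathbb E\tau_t\le B^Ct/\sqrt m\qquad(t\le T).$$
Use Markov's inequality at the $O(\log n)$ times $\min\{2^im,T\}$, and the monotonicity of $\tau_t$. After increasing $C$, w.h.p.
$$\tau_t\le B^C(m+t)/\sqrt m\qquad\text{for all }t\le\sigma. \tag{5.6}$$

**Step 3: the noise.** For typical $\omega$, each history contains at most $2q+1$ acceptances, so $c_v(t)\le C\log^2n$. Apply Lemma 4.1 with $y=4\log n$, and take a union bound over $v$ and $t$. Together with (5.6), this gives w.h.p.
$$|N_v(S_t)|\le\tau_t+C\sqrt m\log n\le B^C(m+t)/\sqrt m\qquad\text{for all }v\text{ and all }t\le\sigma.$$

Compare this with (5.5), using $j\le3B$. If the constant in the theorem is large enough, $S_t$ is regular whenever $t\le\sigma$ and no misstep has occurred. At such a state, (4.2) shows that every gain has $\Delta>0$ and is accepted. Every loss has
$$\Delta\le-\frac{km}{8n}<-\frac{5\log n}\beta,$$
and is rejected because $\omega$ is typical. Thus w.h.p. there is no misstep up to and including time $\sigma$.

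**Step 4: the chain does not freeze.** It remains to show that w.h.p. $|U_\sigma|<M$. This is automatic for small $\beta$, so let $\beta$ be large.

For $R\subset[n]$, let $W(R)$ be the sum of $X_e-\frac12$ over the free pairs inside $R$. Put $\Gamma=\max_{|R|\le2m}|W(R)|$. Hoeffding's inequality and a union bound give
$$\mathbb E\Gamma\le Cm^{3/2}\sqrt{\log n}. \tag{5.7}$$

Let $\mathcal A$ be the set of accepted steps up to $\sigma$ that are not gains. A swap that preserves the overlap changes $W(S_t)$ by exactly $\Delta_t$. When step $t$ proposes a gain, let $\xi_t$ be the change in $W$ that it would cause, and set $\xi_t=0$ otherwise. Only the last step can be a misstep, so
$$\sum_{t\in\mathcal A}\Delta_t=W(S_\sigma)-W(S_0)-\sum_{t\le\sigma}\xi_t+O(m).$$

At a state $S$ of overlap $\ell$, the changes in $W$ over all possible gains sum to
$$(m-\ell-1)\big(W(S\triangle P)-W(S\setminus P)\big)-(k-\ell)\big(W(S)+W(S\setminus P)\big).$$
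This is at most $4m\Gamma$ in absolute value. Given the graph and the past, the expectation of $\xi_t$ is therefore at most $4\Gamma/n$ in absolute value. By (5.7),
$$\mathbb E\sum_{t\in\mathcal A}\Delta_t\le Cjm^{3/2}\sqrt{\log n}.$$
Now (5.4) gives $\mathbb E|U_\sigma|\le Cm\log^{7/2}n=o(M)$, and Markov's inequality applies.

We have shown that w.h.p. $\sigma=T$, no misstep occurs, and all of $S_0,\dots,S_T$ are regular. ∎

### 5.4 Proof of Corollary 2.2

By (4.3),
$$\mathbb E\big[(k-\ell_T)\mathbf 1\{\text{no misstep up to time }T\}\big]\le ke^{-T/2n}.$$
Take $j=\log\log n$ in Theorem 2.1. The right side is $O(k/\sqrt{\log n})$, so Markov's inequality proves (1).

Take $j=3\log n$. The right side is $o(1)$, so w.h.p. $P\subset S_T$. Each $v\in S_T$ then has degree
$$d(v,S_T)=\frac{m-1}2+\frac{k-1}2\,\mathbf 1\{v\in P\}+N_v(S_T).$$
Since $S_T$ is regular w.h.p., the clique vertices have the largest degrees. This proves (2). ∎

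## 6. Proof of the Negative Result

Below the curve, an unvisited clique vertex is hardly more likely to be accepted than any other unvisited vertex. Since few vertices are ever accepted, few clique vertices are. We use Harris's inequality [Har60]: for independent bits, an increasing event and a decreasing event are negatively correlated.

*Proof of Theorem 2.4.* The hypothesis and $k\ge\sqrt n$ give
$$\frac{km}n\log^4n\le g,\qquad m\le\frac n{\log^{12}n}. \tag{6.1}$$
Let $\sigma$ be the first time $t$ at which $|U_t\cap P|\ge g$, or $|U_t|\ge n/2$, or $t=\lfloor3n\log n\rfloor$.

Let $\mathcal A$ be the set of all accepted steps up to $\sigma$. Then
$$\sum_{t\in\mathcal A}\Delta_t=e(S_\sigma)-e(S_0)\le2\Gamma+(g+1)^2 .$$
By (5.4) and (5.7),
$$\mathbb E|U_\sigma|\le Cm\log^{5/2}n. \tag{6.2}$$
For $t\le\sigma$, at least $n/4$ vertices lie outside $P\cup U_{t-1}$. The draw $u_t$ is independent of $\rho_t$ and of the past. Hence (5.3) gives
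$$\mathbb E\sum_{t\le\sigma}\rho_t\le Cm\log^{7/2}n. \tag{6.3}$$

Now fix $\omega$, a vertex $v\in P\setminus S_0$, and the pairs not containing $v$. Run the $\{v\}$-rejecting chain, stopped by the same rule, and consider a step $t$ at which it proposes $v$. The overlap before this step is less than $g$. So the degree of $v$ into $S_{t-1}\setminus\{w_t\}$ is stochastically dominated by $Z+g$. By (5.2), for every $y$,
$$\mathbb P(Z\ge y-g)\le2\,\mathbb P(Z\ge y)+2n^{-10}.$$
Thus $v$ passes the test $\Delta_t\ge\theta_t$ with probability at most $2\rho_t+2n^{-10}$, where $\rho_t$ is computed in the rejecting chain.

Passing this test is an increasing event in the pairs at $v$. Failing all earlier tests is a decreasing event, and on it the true and rejecting chains agree before step $t$. By Harris's inequality, under the present conditioning,
$$\mathbb P(v\text{ first enters at step }t\le\sigma)\le2\,\mathbb E\big[\rho_t\mathbf 1\{t\le\sigma\}\big]+2n^{-10},$$
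where $\rho_t$ now refers to the true chain.

Remove the conditioning and sum over $v$ and $t$. Since $u_t\in P$ with probability $k/n$, (6.3) gives
$$\mathbb E|U_\sigma\cap P|\le\frac{km}n+\frac{2k}n\,\mathbb E\sum_{t\le\sigma}\rho_t+o(1)\le C\,\frac{km}n\log^{7/2}n .$$

By Markov's inequality, (6.1) and (6.2), w.h.p. $|U_\sigma\cap P|<(km/n)\log^4n\le g$ and $|U_\sigma|<n/2$. On this event $\sigma=\lfloor3n\log n\rfloor$. The theorem follows because $\ell_t\le|U_\sigma\cap P|$ for all $t\le\sigma$. ∎

## References

[AKS98] N. Alon, M. Krivelevich and B. Sudakov. Finding a large hidden clique in a random graph. *Random Structures & Algorithms* 13, 1998.

[CMZ23] Z. Chen, E. Mossel and I. Zadik. Almost-linear planted cliques elude the Metropolis process. *SODA*, 2023.

[CSZ24] Z. Chen, C. Sheehan and I. Zadik. On the low-temperature MCMC threshold: the cases of sparse tensor PCA, sparse regression, and a geometric rule. arXiv:2408.00746.

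[DS26] A. Das and T. Schramm. Averaged annealed Markov chains achieve the algorithmic threshold for tensor PCA, Part I: Glauber dynamics. arXiv:2610.16705.

[EG22] H. El Cheairi and D. Gamarnik. Densest subgraphs of a dense Erdős–Rényi graph. Asymptotics, landscape and universality. arXiv:2212.03925.

[GJX25] R. Gheissari, A. Jagannath and Y. Xu. Finding planted cliques using gradient descent. arXiv:2311.07540.

[GZ24] D. Gamarnik and I. Zadik. The landscape of the planted clique problem: dense subgraphs and the overlap gap property. *Annals of Applied Probability* 34, 2024. arXiv:1904.07174.

[Har60] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56, 1960.

[Jer92] M. Jerrum. Large cliques elude the Metropolis process. *Random Structures & Algorithms* 3, 1992.

[Kuč95] L. Kučera. Expected complexity of graph partitioning problems. *Discrete Applied Mathematics* 57, 1995.

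[LMR+24] K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. *FOCS*, 2024.

[LSTZ25] M. Lovig, C. Sheehan, K. Tsirkas and I. Zadik. Almost-optimal local-search methods for sparse tensor PCA. Preprint, 2025.

[Lub66] D. Lubell. A short proof of Sperner's lemma. *Journal of Combinatorial Theory* 1, 1966.

[MPV87] M. Mézard, G. Parisi and M. A. Virasoro. *Spin Glass Theory and Beyond*. World Scientific, 1987.

[OD14] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
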